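\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\allowdisplaybreaks

\begin{document}

\title[Centroids of sections of a perturbed cylinder]{Elementary answers to questions of Gr\"unbaum and Loewner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Myroshnychenko, Tatarko and Yaskin: for $n\ge 5$ there is a convex body in $\mathbb R^n$, with centroid at the origin, such that all of its central hyperplane sections but one have their centroids in a fixed open half-space. Our body is a cylinder perturbed by an explicit cubic polynomial, the same in every dimension. The proof uses only calculus.
\end{abstract}

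\maketitle

\section{Introduction}

By a convex body we mean a compact convex subset of $\mathbb R^n$ that has interior points. If $A$ is a convex body, or its section by a hyperplane through an interior point, then the \textit{centroid} of $A$ is
$$
c(A)=\frac{1}{|A|}\int_A x\,dx,
$$
where both $dx$ and the volume $|A|$ refer to Lebesgue measure on the affine hull of $A$.

For a convex body $K\subset\mathbb R^n$, denote by $\mu(K)$ the number of hyperplanes $H$ that contain $c(K)$ and satisfy $c(K\cap H)=c(K)$. Two questions about this number go back to Gr\"unbaum \cite{Gr} and Loewner \cite[Problem 28]{F}; see also \cite[A8]{CFG}.

\begin{problem}\label{GrunbaumProblem} (Gr\"unbaum)
Does every convex body $K\subset \mathbb R^n$ satisfy $\mu(K)\ge n+1$?
\end{problem}

\begin{problem}\label{LoewnerProblem} (Loewner)
Find $\mu(n)$, the least value of $\mu(K)$ among convex bodies $K\subset\mathbb R^n$.
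\end{problem}

It is classical that $\mu(2)=3$ and that $\mu(n)\ge 1$ for all $n$; see \cite{Gr}. Myroshnychenko, Tatarko and Yaskin \cite{MTY} settled both problems for $n\ge5$ by showing that $\mu(n)=1$. They proved more: in their example the centroids of all sections through $c(K)$, with a single exception, lie strictly on one side of a hyperplane through $c(K)$. Their argument perturbs a smooth body that is not an intersection body. The perturbation is obtained from the Fourier transform of distributions, and a second parameter is then tuned, with the help of the spherical Parseval formula, to put the centroid in the right place. Hyperbolic and functional versions appear in \cite{HMTY}.

Wang, Xiong and Yang \cite{WXY} later proved that $\mu(n)=1$ for all $n\ge3$; see \cite{JZ} for a refinement. They perturb a ball, using spherical harmonics to invert the hemispherical transform, and then appeal to the stability of Morse functions. Their theorem does not include the half-space property.

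In this paper we prove the theorem of \cite{MTY}, including the half-space property, by a direct computation. We show that for every $n\ge 5$ and all sufficiently small $\varepsilon>0$ the body
$$
\left\{x\in\mathbb R^n:\ |x_n|\le 1,\ \ x_1^2+\dots+x_{n-1}^2\le 1+\varepsilon\,(4x_n-21x_n^2-7x_n^3)\right\}
$$
is an example. No transform has to be inverted, convexity comes from the concavity of the cubic, and the centroid is moved to the origin by a translation.

The idea of perturbing a symmetric body of revolution that is not an intersection body is due to \cite{MTY}. Our choice of the cylinder was suggested by Gardner's result \cite{Ga} that it fails to be an intersection body exactly when $n\ge5$. Direct computations with cylinders and other bodies of revolution were also used for the Busemann--Petty problem by Giannopoulos \cite{Gi} and Papadimitrakis \cite{P}. The proof below does not rely on any of these results.

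\section{Preliminaries}

We write $S^{n-1}$ for the unit sphere, $\xi^\perp$ for the orthogonal complement of $\xi\in S^{n-1}$, and $\kappa_m$ for the volume of the unit ball in $\mathbb R^m$. We also put $e_n=(0,\dots,0,1)$ and $z_+=\max\{z,0\}$.

Let $\alpha<0<\beta$, and let $f$ be a continuous concave function on $[\alpha,\beta]$ that is positive on $(\alpha,\beta)$. Then
\begin{equation}\label{body}
K=\left\{x\in\mathbb R^n:\ \alpha\le x_n\le\beta,\ \ x_1^2+\dots+x_{n-1}^2\le f(x_n)\right\}
\end{equation}
is a convex body, because $x_1^2+\dots+x_{n-1}^2-f(x_n)$ is a convex function. Its slice at height $x_n=t$ is a ball of volume $\kappa_{n-1}f(t)^{(n-1)/2}$ centered on the $x_n$-axis. Hence
\begin{equation}\label{centroid}
c(K)=\frac{\int_\alpha^\beta t\,f(t)^{\frac{n-1}2}\,dt}{\int_\alpha^\beta f(t)^{\frac{n-1}2}\,dt}\;e_n .
\end{equation}

Let $\xi\in S^{n-1}\setminus\{\pm e_n\}$. After a rotation about the $x_n$-axis, which preserves $K$, we have $\xi^\perp=\{x: x_1=sx_n\}$ with $s=|\xi_n|/\sqrt{1-\xi_n^2}$. In the coordinates $x_2,\dots,x_n$, the volume element of this hyperplane is $\sqrt{1+s^2}\,dx_2\cdots dx_n$, and the slice of $K\cap\xi^\perp$ at height $t$ is given by $x_2^2+\dots+x_{n-1}^2\le f(t)-s^2t^2$. Therefore
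\begin{equation}\label{section}
|K\cap\xi^\perp|\,\langle c(K\cap\xi^\perp),e_n\rangle
=\kappa_{n-2}\sqrt{1+s^2}\int_\alpha^\beta t\left(f(t)-s^2t^2\right)_+^{\frac{n-2}2}dt .
\end{equation}

\section{Main result}

\begin{theorem}[Myroshnychenko, Tatarko and Yaskin]\label{MainThm}
For every $n\ge5$ there is a convex body $K\subset\mathbb R^n$ with $c(K)=0$ such that
$$
\langle c(K\cap\xi^\perp),e_n\rangle\ge0\qquad\text{for all }\xi\in S^{n-1},
$$
and equality holds exactly when $\xi=\pm e_n$.
\end{theorem}

We first describe the body. Fix $n\ge 5$ and put
$$
\phi(t)=4t-21t^2-7t^3 .
$$
On $[-1,1]$ we have $\phi''(t)=-42(1+t)\le0$ and $|\phi|\le32$. So for $0\le\varepsilon<1/32$ the function $1+\varepsilon\phi$ is concave on $[-1,1]$ and takes values in $(0,2)$. Let $L_\varepsilon$ be the convex body \eqref{body} with $f=1+\varepsilon\phi$ and $[\alpha,\beta]=[-1,1]$.

By \eqref{centroid}, $c(L_\varepsilon)=h\,e_n$, where $h=h(\varepsilon)$ is a smooth function with
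\begin{equation}\label{h}
h(0)=0,\qquad h'(0)=\frac{n-1}{4}\int_{-1}^1t\phi(t)\,dt=\frac{n-1}{2}\left(\frac43-\frac75\right)=-\frac{n-1}{30}.
\end{equation}
The body $K_\varepsilon=L_\varepsilon-h\,e_n$ has its centroid at the origin. For this body the integral in \eqref{section} becomes, after a shift of the variable,
$$
F(s,\varepsilon)=\int_{-1}^1(t-h)\left(1+\varepsilon\phi(t)-s^2(t-h)^2\right)_+^{\frac{n-2}2}dt .
$$
We need an $\varepsilon$ for which $F(s,\varepsilon)>0$ for all $s\ge0$. At $\varepsilon=0$ the integrand is odd, so $F(s,0)=0$. Since $n\ge5$, the function $z\mapsto z_+^{(n-2)/2}$ is continuously differentiable on $\mathbb R$. Thus we may differentiate under the integral sign, and $\partial_\varepsilon F$ is jointly continuous in $(s,\varepsilon)$.

\begin{lemma}\label{derivative}
$\partial_\varepsilon F(s,0)>0$ for every $s\ge0$.
\end{lemma}

\begin{proof}
Fix $s\ge 0$ and write
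$$
w(t)=(1-s^2t^2)_+^{\frac{n-4}2},\qquad m_k=\int_0^1t^kw(t)\,dt,\qquad b=(1-s^2)_+^{\frac{n-2}2}.
$$
By the chain rule and \eqref{h},
\begin{align*}
\partial_\varepsilon F(s,0)
&=\frac{n-2}2\int_{-1}^1t\phi(t)w(t)\,dt
-h'(0)\int_{-1}^1\frac{d}{dt}\Big[t\,(1-s^2t^2)_+^{\frac{n-2}2}\Big]dt\\
&=(n-2)(4m_2-7m_4)+\frac{n-1}{15}\,b .
\end{align*}
Integrating the identity
$$
\frac{d}{dt}\Big[t^{k+1}(1-s^2t^2)_+^{\frac{n-2}2}\Big]=\left((k+1)t^k-(n+k-1)s^2t^{k+2}\right)w(t)
$$
over $[0,1]$ for $k=2$ and $k=4$, we get
$$
3m_2=b+(n+1)s^2m_4,\qquad 5m_4=b+(n+3)s^2m_6 .
$$
Substitution into $15(4m_2-7m_4)=20\cdot3m_2-21\cdot5m_4$ gives
\begin{equation}\label{key}
15\,\partial_\varepsilon F(s,0)=b+(n-2)s^2\big[20(n+1)m_4-21(n+3)m_6\big].
\end{equation}
For $s=0$ the right-hand side equals $1$.

For $s>0$ we have $7m_6<5m_4$, an instance of Chebyshev's integral inequality. Indeed, $\int_0^1(5t^4-7t^6)\,dt=0$, so with $\tau=\sqrt{5/7}$,
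$$
5m_4-7m_6=7\int_0^1t^4(\tau^2-t^2)\big(w(t)-w(\tau)\big)\,dt .
$$
The integrand is non-negative because $w$ is non-increasing on $[0,1]$, and it is positive for small $t>0$ because $w(0)>w(\tau)$. Consequently, the bracket in \eqref{key} is strictly greater than
$$
20(n+1)m_4-15(n+3)m_4=5(n-5)m_4\ge0 .
$$
Since $b\ge0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
First let $0\le s\le3$. By Lemma \ref{derivative} and compactness, the continuous function $\partial_\varepsilon F$ is positive on $[0,3]\times[0,\varepsilon_0]$ for some $\varepsilon_0\in(0,1/32)$. As $F(s,0)=0$, it follows that $F(s,\varepsilon)>0$ whenever $0\le s\le3$ and $0<\varepsilon\le\varepsilon_0$.

Since $h(0)=0$ and $\phi'(0)=4$, we can fix $\varepsilon\in(0,\varepsilon_0]$ so small that $|h|<1/2$ and $\phi'(h)>2$. Then
\begin{equation}\label{pairing}
\phi(h+u)-\phi(h-u)=2u\left(\phi'(h)-7u^2\right)>\frac u2\qquad\text{for }0<u\le\frac12 .
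\end{equation}

Now let $s>3$. Because $1+\varepsilon\phi<2$, the integrand of $F(s,\varepsilon)$ vanishes when $|t-h|\ge1/2$. Pairing the points $t=h\pm u$, we obtain
$$
F(s,\varepsilon)=\int_0^{1/2}u\Big[\left(1+\varepsilon\phi(h+u)-s^2u^2\right)_+^{\frac{n-2}2}-\left(1+\varepsilon\phi(h-u)-s^2u^2\right)_+^{\frac{n-2}2}\Big]du .
$$
By \eqref{pairing} this integrand is non-negative, and it is positive for small $u>0$. Hence $F(s,\varepsilon)>0$ in this case too.

By \eqref{section}, the body $K=K_\varepsilon$ therefore satisfies $\langle c(K\cap\xi^\perp),e_n\rangle>0$ for all $\xi\ne\pm e_n$. The remaining section $K\cap e_n^\perp$ is a ball centered at the origin, so its centroid is $0$.
\end{proof}

In particular $\mu(K)=1$. Together with the bound $\mu(n)\ge1$ from \cite{Gr}, this answers Problems \ref{GrunbaumProblem} and \ref{LoewnerProblem} for $n\ge5$.

\begin{remark}
The coefficients of $\phi$ were chosen as follows. The even term does not affect $\partial_\varepsilon F(s,0)$ and serves only to make $\phi$ concave. The nearly horizontal sections call for $\phi'(0)>0$. The sections containing the axis call for $\int_{-1}^1t\phi(t)\,dt<0$, since $\partial_\varepsilon F(0,0)=-\frac12\int_{-1}^1t\phi(t)\,dt$. For an odd part that is a positive multiple of $t-at^3$, this means $a>5/3$. We took $a=7/4$, which produces the factor $n-5$ in the proof of Lemma \ref{derivative}. The argument does not cover $n=3$ and $n=4$; for the value of $\mu(n)$ in these dimensions see \cite{WXY}.
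\end{remark}

\begin{remark}
The body in \cite{MTY} is smooth, although Theorem \ref{MainThm} does not require this. Ours has two flat faces, which can be rounded off. Keep $\varepsilon$ as above and, for $k\ge2$, put $f_k(t)=1+\varepsilon\phi(t)-t^{2k}$. Then
$$
f_k''(t)=-42\varepsilon(1+t)-2k(2k-1)t^{2k-2}<0\qquad\text{for all }t\in\mathbb R,
$$
so $\{x: x_1^2+\dots+x_{n-1}^2\le f_k(x_n)\}$ is a convex body with real-analytic boundary and positive curvature. Let $h_ke_n$ be its centroid.

As $k\to\infty$, the intervals $\{f_k\ge0\}$ tend to $[-1,1]$, and $f_k\to1+\varepsilon\phi$ in $C^1$ on compact subsets of $(-1,1)$. Also $f_k<2$ for large $k$. By dominated convergence, $h_k\to h$, and the analogue of $F$ tends to $F(s,\varepsilon)$ uniformly in $s\in[0,3]$. It is thus positive on $[0,3]$ for large $k$. By \eqref{pairing} and the $C^1$ convergence, for large $k$ we also have $f_k(h_k+u)>f_k(h_k-u)$ for all $0<u\le1/2$, so the argument for $s>3$ applies unchanged. Hence a translate of this body also satisfies Theorem \ref{MainThm}.
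\end{remark}

\begin{thebibliography}{HMTY}

\bibitem[CFG]{CFG} H.~T.~Croft, K.~J.~Falconer and R.~K.~Guy, \textit{Unsolved Problems in Geometry}, Springer-Verlag, New York, 1991.

\bibitem[F]{F} W.~Fenchel (ed.), \textit{Proceedings of the Colloquium on Convexity (Copenhagen, 1965)}, K{\o}benhavns Universitets Matematiske Institut, Copenhagen, 1967.

\bibitem[Ga]{Ga} R.~J.~Gardner, \textit{Intersection bodies and the Busemann--Petty problem}, Trans. Amer. Math. Soc. \textbf{342} (1994), 435--445.

\bibitem[Gi]{Gi} A.~A.~Giannopoulos, \textit{A note on a problem of H.~Busemann and C.~M.~Petty concerning sections of symmetric convex bodies}, Mathematika \textbf{37} (1990), 239--244.

\bibitem[Gr]{Gr} B.~Gr\"unbaum, \textit{On some properties of convex sets}, Colloq. Math. \textbf{8} (1961), 39--42.

\bibitem[HMTY]{HMTY} Y.~Huang, S.~Myroshnychenko, K.~Tatarko and V.~Yaskin, \textit{On hyperbolic and functional analogues of questions of Gr\"unbaum and Loewner}, arXiv:2606.04482.

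\bibitem[JZ]{JZ} X.~Jiao and H.~Zhu, \textit{Barycentric cuts at maximal depth and a five-cut theorem}, arXiv:2608.01721.

\bibitem[MTY]{MTY} S.~Myroshnychenko, K.~Tatarko and V.~Yaskin, \textit{Answers to questions of Gr\"unbaum and Loewner}, arXiv:2404.15188.

\bibitem[P]{P} M.~Papadimitrakis, \textit{On the Busemann--Petty problem about convex, centrally symmetric bodies in $\mathbb R^n$}, Mathematika \textbf{39} (1992), 258--266.

\bibitem[WXY]{WXY} S.~Wang, G.~Xiong and K.~Yang, \textit{A complete solution to the Gr\"unbaum--Loewner centroid problems}, arXiv:2606.19865.

\end{thebibliography}

\end{document}
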